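\documentclass{amsart}

\usepackage{amsfonts,amssymb,amsmath,mathtools,bm,hyperref}
\hypersetup{colorlinks=true,linkcolor=blue,urlcolor=cyan}

\title[Duality over complete intersections via transposition]{Duality of thick subcategories over complete intersections via transposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\T}{\mathsf{T}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\f}{{\bm{f}}}
\newcommand{\x}{{\bm{x}}}
\newcommand{\y}{{\bm{y}}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\vp}{\varphi}
\newcommand{\del}{\partial}
\newcommand{\shift}{{\mathsf{\Sigma}}}
\newcommand{\ot}{\otimes^{\mathsf{L}}}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\thick}{\mathsf{thick}}
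\DeclareMathOperator{\RHom}{\mathsf{RHom}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{Thm}{Theorem}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}

\begin{document}

\begin{abstract}
We give a short proof that every thick subcategory of the bounded derived category of a locally complete intersection ring is closed under Grothendieck duality, a theorem due to Stevenson and to Liu and Pollitz. Earlier proofs rest on a classification of thick subcategories by supports. Here the theorem is deduced, by noetherian induction, from the fact that a square matrix over a field is similar to its transpose.
\end{abstract}

\maketitle

\section*{Introduction}

Homological algebra over a complete intersection can be encoded in square matrices over a polynomial ring. This goes back to the matrix factorizations and higher homotopies of Eisenbud \cite{Eis}, and to the resolutions of Avramov and Buchweitz \cite{AB1}. Under this encoding, dualizing a complex amounts to transposing a matrix. Over a field, transposition does not change the similarity class of a matrix. The purpose of this article is to show that these two facts lead directly to the self-duality of thick subcategories.

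Let $R$ be a commutative noetherian ring, and write $\D^f(R)$ for the derived category of complexes of $R$-modules with finitely generated total homology. We prove the following:

\begin{Thm}\label{t1}
Suppose $R$ is locally complete intersection. If a thick subcategory of $\D^f(R)$ contains $M$, then it contains $\RHom_R(M,R)$.
\end{Thm}

For a regular ring modulo a regular sequence this is due to Stevenson \cite[4.11]{St}, who answered a question of Dao and Takahashi using his classification of thick subcategories in \cite{St2}. The general statement is due to Liu and Pollitz \cite[Theorem 1]{LP1}, who gave two proofs. Both pass to an exterior algebra and invoke the classification of Carlson and Iyengar \cite[4.4]{CI}, which comes from the BGG equivalence and the tensor nilpotence theorem of Hopkins \cite{H} and Neeman \cite{N}. More recently, Liu and Pollitz \cite{LP2} proved self-duality for Koszul complexes over regular rings, again from a classification, this time using the curved BGG equivalence of Martin \cite{Ma} and a curved tensor nilpotence theorem.

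The proof given here uses no supports, classification, tensor nilpotence or BGG equivalence. Suppose first that $R$ is a regular local ring $Q$ modulo a regular sequence. Then $M$ and its dual are recovered from a square matrix over $Q[\chi_1,\ldots,\chi_c]$ and from its transpose (see Section \ref{s:curved}). If the theorem fails, there is an ideal that is maximal among those modulo which it still fails, and this ideal is prime. The two matrices are similar over its residue field, and clearing denominators contradicts maximality (see Theorem \ref{koszul}). A second induction of the same kind reduces an arbitrary locally complete intersection ring to this case (see Theorem \ref{main}).

The argument is self-contained apart from textbook material and a theorem of Goto, which ensures that $\RHom_R(M,R)$ is bounded when $R$ has infinite Krull dimension. To our knowledge, the new point is the use of similarity with the transpose in place of a classification. The origins of the other ingredients are given in Remarks \ref{r:bgg}, \ref{r:hopkins} and \ref{r:lg}.

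\section{Background and Notation}

All gradings are homological, and $R$ always denotes a commutative noetherian ring. We refer to \cite{BH} for commutative algebra and to \cite[Section 3]{ABIM} for DG modules.

\subsection{Complete Intersections}\label{ci}
A local ring is \emph{complete intersection} if its completion is a regular local ring modulo a regular sequence. The ring $R$ is \emph{locally complete intersection} if $R_\p$ is complete intersection for every prime $\p$. In this case each $R_\p$ is Gorenstein, and hence Cohen--Macaulay.

\subsection{Duality}\label{goto}
Set $(-)^\vee=\RHom_R(-,R)$, and assume each $R_\p$ is Gorenstein. Goto \cite{Go} proved that $\Ext^i_R(N,R)=0$ for $i\gg0$ whenever $N$ is a finitely generated $R$-module; this is immediate when $\dim R$ is finite. Hence $(-)^\vee$ preserves $\D^f(R)$. For $M$ in $\D^f(R)$ the natural map $M\to M^{\vee\vee}$ is an isomorphism, as it is one locally.

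\subsection{Thick Subcategories}\label{cone}
A triangulated subcategory is \emph{thick} if it is closed under direct summands, and $\thick(M)$ is the smallest one containing $M$. Both of our inductions end with the following standard observation about a thick subcategory $\T$.
\begin{quote}
\emph{If a morphism $X\to Y$ factors through an object of $\T$ and has its cone in $\T$, then $Y$ is in $\T$.}
\end{quote}
Indeed, in the Verdier quotient by $\T$ the morphism is both zero and invertible. So $Y$ is zero in the quotient, which means that it lies in $\T$.

\section{Koszul Complexes and Curved Modules}\label{s:curved}

In this section and the next, $Q$ is a regular local ring and $\f=f_1,\ldots,f_c$ is a list of elements of $Q$. Let $E=\Kos^Q(\f)$ be the Koszul complex, viewed as a DG algebra with exterior generators $e_i$ of degree $1$. A DG $E$-module is thus a complex of $Q$-modules with endomorphisms $e_i$ of degree $1$ satisfying
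\[
e_i^2=0,\qquad e_ie_j+e_je_i=0,\qquad \del e_i+e_i\del=f_i.
\]
Set $S=Q[\chi_1,\ldots,\chi_c]$ with each $\chi_i$ of degree $-2$, and $w=\sum_i f_i\chi_i$.

\begin{chunk}\label{model}
Each $M$ in $\D^f(E)$ is isomorphic to a DG $E$-module $P$ that is free of finite total rank over $Q$. To see this, take a semifree resolution $X$ of $M$ that is bounded below and degreewise finite over $Q$. Choose $m$ with $\h_n(M)=0$ for $n>m$, and set $d=m+\dim Q$. The DG submodule $X_{>d}+\del(X_{d+1})$ is acyclic; let $P$ be the quotient of $X$ by it. Then $P_d$ is a $(\dim Q)$th syzygy of $\coker\del_{m+1}$, so it is free.
\end{chunk}

\begin{chunk}\label{dual}
For such a $P$, let $P^\top$ be the DG $E$-module $\Hom_Q(P,Q)$ on which $\del$ and the $e_i$ act by their transposes, without signs. The usual structure on $\Hom_Q(P,Q)$ is $\del\vp=-(-1)^{|\vp|}\vp\del$ and $e_i\vp=(-1)^{|\vp|}\vp e_i$. Multiplication by $(-1)^{n(n-1)/2}$ in degree $n$ is an isomorphism between the two structures. Since $E\cong\shift^c\Hom_Q(E,Q)$ as DG $E$-modules, adjunction yields
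\[
\RHom_E(P,E)\simeq\shift^c\Hom_Q(P,Q)\cong\shift^cP^\top.
\]
\end{chunk}

\begin{chunk}\label{curved}
A \emph{curved module} is a graded $S$-module $G$ with an $S$-linear endomorphism $t$ of degree $-1$ such that $t^2=w$. With the degree zero maps that commute with $t$, these form an abelian category. We write $G[n]$ for the curved module with $G[n]_j=G_{j-n}$ and the same $t$.

A DG $E$-module $P$ determines a curved module
\[
S\otimes_QP\quad\text{with}\quad t=\del^P+\sum_i\chi_ie_i^P.
\]
In the other direction, for a curved module $G$ consider the operators on $\Hom_Q(E,G)$ given by
\[
e_i\vp=(-1)^{|\vp|}\vp(e_i\,\cdot\,-)\quad\text{and}\quad
\delta\vp=t\vp-(-1)^{|\vp|}\vp\del^E.
\]
The $e_i$ anticommute and square to zero, $\delta^2=w$, and the Leibniz rule in $E$ gives $\delta e_i+e_i\delta=f_i$. It follows that
\[
\Phi(G)\coloneqq\Hom_Q(E,G)\quad\text{with}\quad\del=\delta-\sum_i\chi_ie_i
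\]
is a DG $E$-module. As $E$ is free over $Q$, the functor $\Phi$ preserves short exact sequences. Also $\Phi(G[1])\cong\shift\Phi(G)$. Indeed, shifting $G$ and negating $t$ negates $\del$ and each $e_i$, and the map $g\mapsto(-1)^{|g|}g$ is an isomorphism from $(G,t)$ to $(G,-t)$.
\end{chunk}

\begin{lemma}\label{unit}
For $P$ as in \ref{model}, there is a quasi-isomorphism of DG $E$-modules $P\to\Phi(S\otimes_QP)$.
\end{lemma}

\begin{proof}
Define $\eta(p)(a)=(-1)^{|a||p|}\,1\otimes ap$ for $p\in P$ and $a\in E$. This is the usual morphism of DG $E$-modules $P\to\Hom_Q(E,P)$, followed by the inclusion into $\Phi(S\otimes_QP)$. The differential of the latter is
\[
\del\vp=\Big(\del^P\vp-\sum_i\chi_ie_i\vp\Big)+\Big(\sum_i\chi_ie_i^P\circ\vp-(-1)^{|\vp|}\vp\del^E\Big).
\]
Since $e_i\eta(p)=e_i^P\circ\eta(p)$, the terms involving the $\chi_i$ cancel when $\vp=\eta(p)$. Hence $\eta$ is a morphism of DG $E$-modules.

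Give $\Hom_Q(E_j,S_{-2l}\otimes_QP)$ weight $j+l$. The first bracket above preserves weight and the second raises it by one. So the elements of positive weight span a subcomplex $C$, the quotient by $C$ is $P$, and $\eta$ is a section of the quotient map. It remains to show that $C$ is acyclic.

Filter $C$ by weight. As $P$ is bounded, the filtration is finite in each homological degree. Its subquotients are $P\otimes_QK^{(n)}$ for $n>0$, where $K^{(n)}$ is the weight $n$ strand of the complex $(\Hom_Q(E,S),-\sum_i\chi_ie_i)$. Up to signs this is the Koszul complex on the $S$-regular sequence $\chi_1,\ldots,\chi_c$, whose only homology is $Q$, in weight zero. Thus for $n>0$ the complex $K^{(n)}$ is a bounded exact complex of free $Q$-modules. It is therefore contractible, and so is $P\otimes_QK^{(n)}$.
\end{proof}

\begin{remark}\label{r:bgg}
The material in this section is known. The constructions in \ref{curved} are those of the curved BGG correspondence (see \cite{Ma,LP2}), and Lemma \ref{unit} is a dual form of the resolution in \cite{AB1}. That the correspondence is an equivalence will not be needed.
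\end{remark}

\section{Duality over Koszul Complexes via Transposition}

This section contains the main step. Its only input beyond Section \ref{s:curved} is the next piece of linear algebra.

\begin{chunk}\label{similar}
A square matrix $u$ over a field is similar to its transpose $u^\top$, because the two have the same invariant factors; see also \cite{TZ}. Now let $u$ have entries in a domain $A$. Working over the fraction field and clearing denominators, we obtain a matrix $\alpha$ over $A$ with $u\alpha=\alpha u^\top$ and $\det\alpha\neq0$. Its adjugate $\beta$ then satisfies
\[
\beta u=u^\top\beta\quad\text{and}\quad\beta\alpha=\det(\alpha)\cdot\id.
\]
\end{chunk}

\begin{theorem}\label{koszul}
For each $M$ in $\D^f(E)$, the dual $\RHom_E(M,E)$ is in $\thick_{\D(E)}(M)$.
\end{theorem}

\begin{proof}
Call a curved module $G$ \emph{good} if $\Phi(G)$ is in $\thick_{\D(E)}(M)$. By \ref{curved}, shifts and finite direct sums of good modules are good, and if two terms of a short exact sequence are good then so is the third.

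Choose $P\simeq M$ as in \ref{model}, and set
\[
F=S\otimes_QP\quad\text{and}\quad F^\top=S\otimes_QP^\top.
\]
These are finite free over $S$, and in dual bases $t$ acts on them by transposed matrices. By Lemma \ref{unit} the module $F$ is good. By the same lemma and \ref{dual}, it suffices to show that $F^\top$ is good.

First, $F/IF$ is good for every homogeneous ideal $I$ of $S$. Indeed, $S$ is a polynomial ring over a regular local ring, so $S/I$ has a finite resolution by finite graded free modules. Applying $F\otimes_S-$ gives a finite resolution of $F/IF$ by finite direct sums of shifts of $F$.

Suppose $F^\top$ is not good, and let $I$ be maximal among the homogeneous ideals for which $F^\top/IF^\top$ is not good. The module $S/I$ has a finite filtration by shifts of modules $S/\p$, with $\p\supseteq I$ homogeneous primes. Since $F^\top\otimes_S-$ is exact, some $F^\top/\p F^\top$ is not good. Hence $I=\p$, and $A=S/I$ is a domain.

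Set $G=F/IF$ and $G^\top=F^\top/IF^\top$. Applying \ref{similar} to the matrix of $t$ on $G$ gives $A$-linear maps
\[
G^\top\xrightarrow{\ \alpha\ }G\xrightarrow{\ \beta\ }G^\top
\]
that commute with $t$, and whose composite is multiplication by $\det\alpha\ne0$. These maps need not be homogeneous. However, $t$ is homogeneous, so their homogeneous components $\alpha_i$ and $\beta_j$ also commute with $t$. Let $s\in A$ be a nonzero homogeneous component of $\det\alpha$, say of degree $n$. Then $s\cdot\id=\sum_i\beta_{n-i}\alpha_i$, so multiplication by $s$ factors as a composite of morphisms of curved modules
\[
G^\top[n]\xrightarrow{\ (\alpha_i)\ }\bigoplus_iG[n-i]\xrightarrow{\ (\beta_{n-i})\ }G^\top.
\]
The middle term is a finite sum, and it is good because $G$ is. The composite is injective, since $G^\top$ is free over the domain $A$. Its cokernel $G^\top/sG^\top$ is good by the maximality of $I$. Applying $\Phi$ and then \ref{cone} shows that $G^\top$ is good, which contradicts the choice of $I$.
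\end{proof}

\begin{corollary}\label{quotient}
Suppose $R=Q/(\f)$ with $\f$ a $Q$-regular sequence. Then $M^\vee$ is in $\thick_{\D(R)}(M)$ for each $M$ in $\D^f(R)$.
\end{corollary}

\begin{proof}
The augmentation $E\to R$ is a quasi-isomorphism. So restriction of scalars $\D(R)\to\D(E)$ is an equivalence, and it takes $\RHom_R(M,R)$ to $\RHom_E(M,E)$. Now apply Theorem \ref{koszul}.
\end{proof}

\begin{remark}\label{r:hopkins}
Theorem \ref{koszul} was obtained in \cite{LP2} from the classification of thick subcategories of $\D^f(E)$. When $Q$ is a field and $\f=0$, it gives the duality theorem for exterior algebras in \cite[4.1]{LP1}. The pattern of passing to a domain, arguing at the generic point, and then factoring out one more element is borrowed from the proof of tensor nilpotence; see \cite{H,N} and \cite[3.3]{CI}. Those arguments compare two arbitrary objects with the same support. An object and its dual are generically isomorphic, once the grading is forgotten, and this is why no nilpotence theorem is needed here.
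\end{remark}

\section{Duality over Locally Complete Intersections}

We now deduce Theorem \ref{t1} from Corollary \ref{quotient}. The following lemma lets us clear denominators in $\D^f(R)$.

\begin{lemma}\label{denominators}
Let $M$ and $X$ be in $\D^f(R)$ and let $\p$ be a prime of $R$. If $X_\p$ is in $\thick_{\D(R_\p)}(M_\p)$, then for some $s\in R\setminus\p$ the morphism $s\cdot\id_X$ factors through an object of $\thick_{\D(R)}(M)$.
\end{lemma}

\begin{proof}
For $Y$ and $Z$ in $\D^f(R)$ there is a natural isomorphism
\[
\Hom_{\D(R)}(Y,Z)_\p\cong\Hom_{\D(R_\p)}(Y_\p,Z_\p).
\]
Hence the objects isomorphic to $Y_\p$ with $Y$ in $\thick_{\D(R)}(M)$ form a triangulated subcategory, and their direct summands form a thick subcategory containing $M_\p$. So $X_\p$ is a retract of such a $Y_\p$. By the same isomorphism, there are morphisms $\alpha\colon X\to Y$ and $\beta\colon Y\to X$ and elements $a,b\in R\setminus\p$ with $b(\beta\alpha-a\cdot\id_X)=0$. Take $s=ab$.
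\end{proof}

\begin{theorem}\label{main}
If $R$ is locally complete intersection and $M$ is in $\D^f(R)$, then
\[
\thick_{\D(R)}(M)=\thick_{\D(R)}(M^\vee).
\]
\end{theorem}

\begin{proof}
By \ref{goto}, it suffices to show that $M^\vee$ is in $\T=\thick_{\D(R)}(M)$. Suppose it is not. Among the finite lists $\x$ in $R$, possibly empty, for which
\[
X=M^\vee\otimes_R\Kos^R(\x)
\]
is not in $\T$, choose one with $I=(\x)$ maximal. Since $X\not\simeq0$, the ideal $I$ is proper. Let $\p$ be a prime minimal over $I$. Then $IR_\p$ is $\p R_\p$-primary, so there is a list $\y$ in $I$ that is a system of parameters for $R_\p$. It is an $R_\p$-regular sequence, as $R_\p$ is Cohen--Macaulay.

The ring $\overline R=R_\p/(\y)$ is artinian, so it equals $\widehat{R_\p}/(\y)$. As $\y$ is also regular on $\widehat{R_\p}$, it follows that $\overline R$ is a regular local ring modulo a regular sequence. Set $\overline M=\overline R\ot_RM$. In $\D(R_\p)$ we have $\overline R\simeq R_\p\otimes_R\Kos^R(\y)$, and therefore
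\[
\overline M\simeq M_\p\otimes_R\Kos^R(\y)\quad\text{and}\quad
\RHom_{\overline R}(\overline M,\overline R)\simeq(M^\vee)_\p\otimes_R\Kos^R(\y).
\]
In particular, $\overline M$ is in $\D^f(\overline R)$ and in $\thick_{\D(R_\p)}(M_\p)$. Applying Corollary \ref{quotient} over $\overline R$ and restricting scalars, we find that $(M^\vee)_\p\otimes_R\Kos^R(\y)$ is in $\thick_{\D(R_\p)}(M_\p)$. Tensoring with the finite free complex $\Kos^R(\x)$ shows the same for $X_\p\otimes_R\Kos^R(\y)$. The elements of $\y$ lie in $(\x)$, so they act null-homotopically on $\Kos^R(\x)$, and hence $X$ is a direct summand of $X\otimes_R\Kos^R(\y)$. Thus $X_\p$ is in $\thick_{\D(R_\p)}(M_\p)$.

By Lemma \ref{denominators}, there is an $s\notin\p$ such that $s\cdot\id_X$ factors through an object of $\T$. The cone of this morphism is $M^\vee\otimes_R\Kos^R(\x,s)$, which is in $\T$ because $s\notin I$. By \ref{cone}, $X$ is in $\T$, a contradiction.
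\end{proof}

Theorem \ref{t1} follows, since a thick subcategory containing $M$ contains $\thick_{\D(R)}(M)$.

\begin{remark}\label{r:lg}
Lemma \ref{denominators} and the choice of $\x$ above amount to a direct proof of the needed case of the local-to-global principle of Benson, Iyengar and Krause \cite{BIK}. The idea of using that principle to reach all locally complete intersection rings is from \cite{LP1}. There the local problem is transferred to an exterior algebra through the formality of the Koszul complex on the maximal ideal. Here we factor out a system of parameters instead.
\end{remark}

\begin{remark}
The applications in \cite{LP1} follow from Theorem \ref{main} by the arguments given there. For example, let $R$ be a local complete intersection, and let $\cx_R(M,N)$ be the complexity of a pair in $\D^f(R)$, which measures the polynomial growth of the number of generators of $\Ext^n_R(M,N)$. One has $\cx_R(X,Y)\le\cx_R(M,N)$ whenever $X$ is in $\thick(M)$ and $Y$ is in $\thick(N)$; see \cite[5.3]{LP1}. So \ref{goto} and Theorem \ref{main} give
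\[
\cx_R(M,N)=\cx_R(N^\vee,M^\vee)\le\cx_R(N,M).
\]
Exchanging $M$ and $N$ yields equality, which is the symmetry of complexity of Avramov and Buchweitz \cite{AB2}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AB1}
L.~L. Avramov and R.-O. Buchweitz, \emph{Homological algebra modulo a regular sequence with special attention to codimension two}, J. Algebra \textbf{230} (2000), 24--67.

\bibitem{AB2}
L.~L. Avramov and R.-O. Buchweitz, \emph{Support varieties and cohomology over complete intersections}, Invent. Math. \textbf{142} (2000), 285--318.

\bibitem{ABIM}
L.~L. Avramov, R.-O. Buchweitz, S.~B. Iyengar, and C. Miller, \emph{Homology of perfect complexes}, Adv. Math. \textbf{223} (2010), 1731--1781.

\bibitem{BIK}
D. Benson, S.~B. Iyengar, and H. Krause, \emph{A local-global principle for small triangulated categories}, Math. Proc. Cambridge Philos. Soc. \textbf{158} (2015), 451--476.

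\bibitem{BH}
W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised ed., Cambridge University Press, 1998.

\bibitem{CI}
J.~F. Carlson and S.~B. Iyengar, \emph{Thick subcategories of the bounded derived category of a finite group}, Trans. Amer. Math. Soc. \textbf{367} (2015), 2703--2717.

\bibitem{Eis}
D. Eisenbud, \emph{Homological algebra on a complete intersection, with an application to group representations}, Trans. Amer. Math. Soc. \textbf{260} (1980), 35--64.

\bibitem{Go}
S. Goto, \emph{Vanishing of $\Ext^i_A(M,A)$}, J. Math. Kyoto Univ. \textbf{22} (1982), 481--484.

\bibitem{H}
M.~J. Hopkins, \emph{Global methods in homotopy theory}, Homotopy theory (Durham, 1985), London Math. Soc. Lecture Note Ser., vol. 117, 1987, pp.~73--96.

\bibitem{LP1}
J. Liu and J. Pollitz, \emph{Duality and symmetry of complexity over complete intersections via exterior homology}, arXiv:2006.04958.

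\bibitem{LP2}
J. Liu and J. Pollitz, \emph{Classifying thick subcategories over a Koszul complex via the curved BGG correspondence}, arXiv:2502.13806.

\bibitem{Ma}
A. Martin, \emph{Curved BGG correspondence}, Ph.D. thesis, University of Nebraska--Lincoln, 2021.

\bibitem{N}
A. Neeman, \emph{The chromatic tower for $D(R)$}, Topology \textbf{31} (1992), 519--532.

\bibitem{St}
G. Stevenson, \emph{Duality for bounded derived categories of complete intersections}, Bull. Lond. Math. Soc. \textbf{46} (2014), 245--257.

\bibitem{St2}
G. Stevenson, \emph{Subcategories of singularity categories via tensor actions}, Compos. Math. \textbf{150} (2014), 229--272.

\bibitem{TZ}
O. Taussky and H. Zassenhaus, \emph{On the similarity transformation between a matrix and its transpose}, Pacific J. Math. \textbf{9} (1959), 893--896.

\end{thebibliography}

\end{document}
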